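# On stable phase transitions with unbounded curvature in $\mathbb R^4$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a smooth, even double-well potential, equal to the quartic one except very near the wells, for which local minimizers of the Allen–Cahn energy in $\mathbb R^4$ have bounded energy but level sets of unbounded curvature. For some $\beta<1$, the level sets are not even bounded in $C^{1,\beta}$.

We also show that, for the potential $(1-u^2)^4$, solutions of bounded energy and Morse index on the round sphere can converge with multiplicity two. Thus the two main geometric consequences of the classification of stable solutions both fail for general potentials.

## 1. Introduction

### 1.1. The Allen–Cahn equation and its potential

By a *double-well potential* we mean an even function $W\in C^\infty(\mathbb R)$, $W\ge0$, which vanishes exactly at $\pm1$. The associated energy and equation are
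$$\mathcal E^\varepsilon(u,\Omega)=\int_\Omega\Big(\frac\varepsilon2|\nabla u|^2+\frac{W(u)}\varepsilon\Big),\qquad \varepsilon^2\Delta u=W'(u).\tag{1.1}$$
The integrand defines the *energy measure* of $u$. A solution is *stable* if $\int\varepsilon^2|\nabla\xi|^2+W''(u)\xi^2\ge0$ for all $\xi\in C^1_c(\Omega)$.

As $\varepsilon\downarrow0$, the energy $\Gamma$-converges to the perimeter multiplied by $\sigma=\int_{-1}^1\sqrt{2W}$ [MM77, Mod87]. At this level the potential matters only through one constant, and it is customary to work with the quartic $\frac14(1-u^2)^2$.

### 1.2. Stable phase transitions and the regularity question

Florit-Simon and Serra [FS25, Conjecture 1.1] formulated the following problem for the quartic potential.

**Question 1.1.** Let $n\le7$, and let $u_j$ be stable solutions of (1.1) in $B_1\subset\mathbb R^n$, with $\varepsilon_j\downarrow0$ and bounded energy. Are the curvatures of the level sets in $\{|u_j|<0.9\}$ locally uniformly bounded?

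The answer for the quartic is now known to be yes.

- Wang and Wei [WW19] reduced the question to the classification of stable entire solutions with bounded energy density. This classification was classical for $n\le3$ and was proved for $n=4$ in [FS25].
- Liu, Luo, Wang, Wei, Wei and Wu [L+26b] obtained it for $n\le7$, along with a sheeting theorem for $n\le10$. They allow any smooth potential with three nondegenerate critical points.
- The energy assumption in the classification was removed for $n=3$ in [C+26, L+26a], and for $n\le7$ in the preprint [OAI26].

All these works have $W''(\pm1)>0$. Other parts of the theory survive without this hypothesis, such as $\Gamma$-convergence and density estimates for minimizers with degenerate wells [DFV18, SZ25]. Moreover, Dancer's form of the classification conjecture [Dan10] concerns general nonlinearities. It is therefore natural to ask whether the regularity of stable phase transitions is independent of the potential.

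### 1.3. Main result

We show that it is not, already in dimension four. Write $\nu=\nabla u/|\nabla u|$.

**Theorem 1.2 (Main result: unbounded curvature in $\mathbb R^4$).** *There is $\beta\in(0,1)$ such that the following holds. For every $\tau\in[0.9,1)$ there exist a double-well potential $W$, equal to $\frac14(1-t^2)^2$ on $[-\tau,\tau]$, numbers $\varepsilon_j\downarrow0$, and solutions $u_j:B_1\subset\mathbb R^4\to(-1,1)$ of (1.1) such that:*

1. *Each $u_j$ minimizes $\mathcal E^{\varepsilon_j}$ among compactly supported perturbations which are small in $L^1$. In particular, $u_j$ is stable.*
2. *The energies are bounded, and the energy measures converge to $2\sigma\,\mathcal H^3\llcorner\{x_4=0\}$.*
3. *There are regular values $t_j\in(-0.9,0.9)$, and points $x_j,x_j'\to0$ of $\Sigma_j=\{u_j=t_j\}$, with*
$$\frac{|\nu(x_j)-\nu(x_j')|}{\operatorname{dist}_{\Sigma_j}(x_j,x_j')^{\beta}}\to\infty .$$

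*In particular, $\sup_{\Sigma_j\cap B_{1/2}}|\mathrm{II}_{\Sigma_j}|\to\infty$.*

Adding dummy variables gives a negative answer to Question 1.1, for this $W$, in every dimension $4\le n\le7$. Note that the limit interface is a hyperplane.

**Remark 1.3 (Scope).** Our results are negative, and they do not settle Dancer's conjecture: the $u_j$ are not entire solutions. The potential in Theorem 1.2 has infinitely many shallow local minima accumulating at the wells. We do not decide whether these can be avoided, nor what happens for $n=3$.

**Remark 1.4 (Related ideas).** We pass from sharp to diffuse interfaces by the method of Kohn and Sternberg [KS89]. Each local minimum of $W$ acts as a chemical potential, and interfaces with a chemical potential are known to be able to touch tangentially; see [BW20]. The new mechanism is a cascade of $N$ changes of phase between two layers, which multiplies their curvature by a factor exponential in $N$ while preserving stability. That stability permits this is suggested by the sharp growth rates of radial stable solutions [CC04, Vil07].

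### 1.4. The multiplicity one conjecture

On a closed manifold with a bumpy metric or with positive Ricci curvature, solutions of bounded energy and Morse index converge with multiplicity one. This was proved by Chodosh and Mantoulidis [CM20] for $n=3$ and in [L+26b] for $n\le7$, for even potentials with nondegenerate wells. In that setting, solutions with several layers exist [dPKWY10], but their index diverges. For degenerate wells, a polynomial potential already gives a counterexample.

**Theorem 1.5 (Multiplicity two with bounded index).** *Let $n\ge3$, let $m\ge4$ be even, and let $W(t)=(1-t^2)^m$. For all small $\varepsilon$ there is a solution $u_\varepsilon$ of (1.1) on the round sphere $\mathbb S^n$ whose Morse index is at most $C(n,m)$. As $\varepsilon\downarrow0$, the energy measures converge to $2\sigma\,\mathcal H^{n-1}$ restricted to an equator.*

## 2. Previous results from the literature

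We write $P(E;U)$ for the relative perimeter.

**Theorem 2.1 ($\Gamma$-convergence with several wells, [MM77, Mod87, Bal90]).** *Let $D$ be a bounded Lipschitz domain. Let $V\ge0$ be smooth on $[-b,b]$, with a finite zero set $\mathcal W\ni\pm b$, and let $\Psi'=\sqrt{2V}$. For $v_\varepsilon\in H^1(D;[-b,b])$ put $\mu_\varepsilon=(\frac\varepsilon2|\nabla v_\varepsilon|^2+\frac1\varepsilon V(v_\varepsilon))\,dx$.*

1. *If $\mu_\varepsilon(D)$ is bounded as $\varepsilon\downarrow0$, a subsequence converges in $L^1$ to some $v\in BV(D;\mathcal W)$, and $\liminf\mu_\varepsilon(U)\ge|D\Psi(v)|(U)$ for every open $U\subset D$.*
2. *Every $v\in BV(D;\mathcal W)$ is an $L^1$ limit of functions $v_\varepsilon$ with $\mu_\varepsilon(D)\to|D\Psi(v)|(D)$.*

We also use the submodularity of the perimeter [Mag12]:
$$P(E\cup F;D)+P(E\cap F;D)\le P(E;D)+P(F;D).\tag{2.1}$$

If $\partial E$ is $C^{1,1}$ and piecewise $C^2$, its signed distance $d$ (positive outside $E$) is $C^{1,1}$ near $\partial E$, and
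$$\Delta d(x)=H(\pi(x))+O(|d(x)|)\quad\text{a.e.}\tag{2.2}$$
Here $\pi$ is the nearest point projection, and $H$ is the mean curvature, taken positive on balls.

Finally, we recall the Keller–Osserman estimate [Kel57, Oss57]. Let $m>2$, and let $y\ge0$ satisfy $\varepsilon^2\Delta y\ge cy^{m-1}$ in a ball $B_\rho(x)\subset\mathbb S^n$, $\rho\le\pi/2$. Then
$$y(x)\le C(\varepsilon/\rho)^{2/(m-2)}.\tag{2.3}$$

## 3. The core of the proof

Write $x=(y,s)\in\mathbb R^3\times\mathbb R$ and $r=|y|$. We work in the cylinder $D=B_2'\times(-2,2)$, where $B_2'\subset\mathbb R^3$ is the ball of radius $2$.

### 3.1. The mechanism

This subsection is only motivation. Consider two layers $s=\pm h(r)$ enclosing a thin film. If $u$ sits in the film at a local minimum of $W$ of height $\varepsilon p$, each layer feels a pressure $p$ and has mean curvature about $p/\sigma$.

Now let $W$ have several such minima, with pressures $p_0>p_1>\dots$, separated by low humps of surface tension $\sigma_k$. The film changes phase across a meniscus with semicircular cross-section, located where $h\approx\sigma_k/(p_{k-1}-p_k)$. Hence $\Delta h\approx f(h)$, for a decreasing step function $f$.

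By Hardy's inequality in $\mathbb R^3$, a radial solution stays stable if $f$ drops by a fixed factor $\lambda$, close to $1$, at each dyadic radius. After $N$ drops, the mean curvature at the origin is $\lambda^{-N}$ times the one far away. We place all the drops inside a tiny ball, and continue the layers to unit scale with constant mean curvature.

### 3.2. A sharp interface problem

Fix $N\ge1$ and the following data:

- tensions $\sigma_0,\dots,\sigma_{N+1}>0$;
- pressures $p_0>\dots>p_N>p_{N+1}=0$;
- a measurable function $g$, with $|g|\le1$ and $g=0$ in $\{r\le1\}$.

The function $g$ will serve in place of a boundary condition. For $1\le k\le N+1$ set
$$q_k=p_{k-1}-p_k,\qquad \sigma_{-k}=\sigma_k,\qquad c_k=-q_k,\qquad c_{-k}=q_k,$$
and put $c_0=g$.

A *configuration* is a family $\mathbf E=(E_k)_{|k|\le N+1}$ of sets of finite perimeter in $D$, with $E_{k+1}\subset E_k$. Its energy is
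$$\mathcal F(\mathbf E)=\sum_k\Big(\sigma_kP(E_k;D)+\int_{E_k}c_k\Big).$$
Inclusions, unions and intersections are taken componentwise, and $|\mathbf E\setminus\mathbf F|=\sum_k|E_k\setminus F_k|$.

**Definition 3.1 (Barriers).** $\mathbf E$ is a *lower barrier* if there are $c,\eta>0$ such that
$$\mathcal F(\mathbf F)\ge\mathcal F(\mathbf E)+c\,|\mathbf E\setminus\mathbf F|\quad\text{whenever }\mathbf F\subset\mathbf E\text{ and }|\mathbf E\setminus\mathbf F|\le\eta .$$
It is an *upper barrier* if the same holds for $\mathbf F\supset\mathbf E$, with $|\mathbf F\setminus\mathbf E|$ in place of $|\mathbf E\setminus\mathbf F|$.

**Proposition 3.2 (Barriers with large curvature).** *There are universal constants $\lambda\in(0,1)$ and $M\ge1$ with the following property. Given $\sigma_0>0$ and $N$ large, put*
$$A=\lambda^{-N/2},\qquad\theta=2^{-MN}.$$
*Then there are data as above, with $\sigma_1,\dots,\sigma_{N+1}\le2^{-N}$, admitting a lower barrier $\mathbf E^-$ and an upper barrier $\mathbf E^+\supset\mathbf E^-$. For $k\le0$ one has $E^\pm_k=\{|s|<h_\pm(r)\}$, with $h_\pm>0$ continuous, and:*

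- **(a)** $h_+(0)\le1.045\,A\theta^2$, *and* $h_-(r)\ge1.12\,A\theta^2$ *for* $r\ge\theta$.
- **(b)** $\max h_+\to0$ *and* $\mathcal F(\mathbf E^-)\to2\sigma_0|B_2'|$ *as* $N\to\infty$.

Property (a) forces curvature of order $A$ on any surface trapped between the barriers. Sections 4 and 5 prove the proposition. In Section 6 we build a sequence of these problems, with $N\to\infty$, into a single potential.

## 4. The model problem

Fix $\lambda=1-\frac1{5000}$. For $1\le k\le N$ set
$$R_k=2^k,\qquad R_k^\pm=2^k\mp\lambda^{-k}2^{-3k/2}.$$
Let $I_k^\pm$ be the interval between $R_k$ and $R_k^\pm$. These intervals lie in $[\frac45 2^k,\frac65 2^k]$.

Let $Z(\varrho)$ be the radial $C^{1,1}$ function on $\mathbb R^3$ with $Z(0)=1$ and
$$\Delta Z=\lambda^{k}\quad\text{for }R_k<\varrho<R_{k+1},\quad 0\le k\le N,$$
where $R_0=0$ and $R_{N+1}=\infty$. Put $d_k=Z(R_k)$.

Define $Z_\pm$ by the same equation with the radii $R^\pm_k$. We fix their additive constants by requiring that $\psi_\pm:=\pm(Z_\pm-Z)$ tend to $2^{-N/2}/48$ at infinity. All three functions are increasing.

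**Lemma 4.1.** *We have $Z_+-Z_-\ge2^{-N/2}/24$ everywhere, and*
$$Z_+(R_k^+)\le d_k-\tfrac18 2^{-k/2},\qquad Z_-(R_k^-)\ge d_k+\tfrac18 2^{-k/2}.\tag{4.1}$$
*Moreover $Z_-(0)>0$, $Z_+(0)\le\frac{25}{24}$ and $Z_-(1)\ge\frac98$.*

*Proof.* Since $-\Delta\psi_\pm=\sum_k(1-\lambda)\lambda^{k-1}\mathbf 1_{I_k^\pm}$, Newton's formula gives
$$\psi_\pm(\varrho)=\frac{2^{-N/2}}{48}+\sum_{k=1}^N(1-\lambda)\lambda^{k-1}\int_{I_k^\pm}\frac{t^2\,dt}{\max\{\varrho,t\}}.$$
The first assertion follows.

Suppose that $1\le j\le N$ and $\varrho\ge2^{j-1}$, or that $j=0$ and $\varrho\ge0$. The $k$-th term of the sum is then at most $16(1-\lambda)2^{k/2-\max\{j,k\}}$. Hence
$$\psi_\pm(\varrho)\le\frac{2^{-N/2}}{48}+16(1-\lambda)2^{-j/2}\sum_{i\in\mathbb Z}2^{-|i|/2}\le\frac{2^{-j/2}}{24}.\tag{4.2}$$

On $I_k^\pm$ we have $Z'(\varrho)\ge\lambda^k\varrho/3\ge\lambda^k2^k/6$. Therefore $|Z(R_k^\pm)-d_k|\ge2^{-k/2}/6$, and (4.2) yields (4.1). The last assertions follow from (4.2) with $j=0$, because $Z=1+\varrho^2/6$ on $[0,2]$. ∎

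## 5. Construction of the barriers – Proof of Proposition 3.2

In this section $O_N(a)$ denotes a quantity bounded by $2^{CN}a$ for $N$ large, where $C$ is universal and independent of $M$. We fix $M$ large compared with the finitely many such constants below, and then take $N$ large.

### 5.1. The two layers

Put $\kappa_k=A\lambda^k$ and $r_k^\pm=\theta R_k^\pm$. Fix a smooth cutoff $\chi:[0,2]\to[0,1]$, equal to $1$ on $[0,\frac32]$ and to $0$ on $[\frac74,2]$. Define $h_\pm$ on $[0,2]$ by
$$h_\pm(0)=A\theta^2Z_\pm(0),\qquad h_\pm'=\frac{\chi\,\Phi_\pm}{\sqrt{1-\Phi_\pm^2}},\qquad\Phi_\pm(r)=(1\mp\theta^3)A\theta\,Z_\pm'(r/\theta).$$

We have $Z_\pm'(\varrho)\le\varrho/3$ and $Z'_\pm(\varrho)\le\lambda^N\varrho/3+2^{N+1}$. So $0\le\Phi_\pm\le\min\{Ar,2\lambda^{N/2}\}$, and $h_\pm$ is well defined. It satisfies $|h_\pm''|\le CA$ and $h_\pm\le C\lambda^{N/2}$. For $r\ge1$ we also have $|h_\pm'|+|h''_\pm|\le C\lambda^{N/2}$.

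Let $\Omega^\pm=\{|s|<h_\pm(r)\}$; we call these sets the *films*. For $r\le\frac32$, the mean curvature of $\partial\Omega^\pm$ is $-r^{-2}(r^2\Phi_\pm)'$. That is,
$$H=-(1\mp\theta^3)\kappa_l,\qquad\text{where } l=\#\{1\le k\le N:\ r_k^\pm\le r\}.\tag{5.1}$$

For $r\le2^{N+2}\theta$ we have
$$h_\pm(r)=A\theta^2Z_\pm(r/\theta)+O_N(\theta^4),\qquad h'_\pm(r)=O_N(\theta).\tag{5.2}$$
With Lemma 4.1 and the monotonicity of $h_-$, this gives property (a).

**The films are ordered.** We have $|(Z_+-Z_-)'(\varrho)|\le O_N(1)\varrho^{-2}$. By the mean value theorem and $\Phi_\pm\le Ar$,
$$(h_+-h_-)'=\chi\,\big(1+O(A^2r^2)\big)(\Phi_+-\Phi_-)=A\theta\,(Z_+-Z_-)'(r/\theta)+O_N(\theta^3).$$
Integrating and using Lemma 4.1,
$$h_+-h_-\ge A\theta^2\,2^{-N/2}/24-O_N(\theta^3)>0\quad\text{on }[0,2].$$

### 5.2. The menisci

Fix a sign and omit it from the notation. For $1\le k\le N$ set
$$\bar r_k=r_k+h(r_k)h'(r_k),\qquad\rho_k=h(r_k)\sqrt{1+h'(r_k)^2}.$$
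In the $(r,s)$ plane, the circle with center $(\bar r_k,0)$ and radius $\rho_k$ is tangent to both curves $s=\pm h(r)$ at $r=r_k$. Define
$$E_k=\big(\Omega\cap\{r\ge r_k\}\big)\cup\big\{r<r_k,\ (r-\bar r_k)^2+s^2<\rho_k^2\big\}.$$
Set also $E_k=\Omega$ for $k\le0$, and $E_{N+1}=\emptyset$.

The boundary of $E_k$ in $D$ is $C^{1,1}$ and piecewise smooth. It consists of $\partial\Omega\cap\{r\ge r_k\}$ and a *meniscus*, obtained by rotating a circular arc. By (5.2),
$$\rho_k^\pm=A\theta^2Z_\pm(R_k^\pm)+O_N(\theta^4).$$
This is much smaller than $1/A$, so each meniscus lies in its film. It is also much smaller than the distances between the radii $r_k^\pm$. Hence $\mathbf E^\pm$ are configurations, and $\mathbf E^-\subset\mathbf E^+$.

On the $k$-th meniscus we have $r\ge\theta$, so its mean curvature lies between $1/\rho_k-2/\theta$ and $1/\rho_k$. Thus
$$H=\frac{1+O_N(\theta)}{A\theta^2Z_\pm(R_k^\pm)}\quad\text{on the $k$-th meniscus of }\mathbf E^\pm.\tag{5.3}$$

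### 5.3. Tensions and pressures

We choose
$$\sigma_k=\sigma_0(\kappa_{k-1}-\kappa_k)A\theta^2d_k\quad(1\le k\le N),\qquad\sigma_{N+1}=\theta^2,$$
$$T_l=\sum_{k=-N-1}^l\sigma_k,\qquad p_l=T_l\kappa_l\quad(0\le l\le N).$$
Then $\sigma_k=O_N(\theta^2)\le2^{-N}$ for $k\ge1$, and $T_l=\sigma_0+O_N(\theta^2)$. Consequently
$$q_k=\sigma_0(\kappa_{k-1}-\kappa_k)\big(1+O_N(\theta^2)\big)\quad(1\le k\le N),$$
and $q_k\ge2^{-CN}$ for all $1\le k\le N+1$. In particular the pressures are decreasing.

In $\{r>1\}$, let $g=-1$ where $|s|<\frac12(h_++h_-)$, and $g=1$ elsewhere.

Property (b) now follows. Indeed, $P(\Omega^-;D)\to2|B_2'|$, and the other perimeter terms are $O_N(\theta^2)$. The volume terms are bounded in absolute value by
$$p_0\,|\{r\le2^{N+2}\theta\}\cap D|+(p_N+1)|\Omega^-|,$$
which tends to zero.

For $x$ near $\partial E_k$, let $\pi_k(x)$ be the nearest point of $\partial E_k$, and set
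$$e_k(x)=\sigma_kH_{\partial E_k}(\pi_k(x))+c_k(x).$$
We consider $x\in E_k$ for the lower configuration and $x\notin E_k$ for the upper one. We record three facts. In each, the quantity is bounded away from zero by a constant depending on $N$.

- **(S1)** If $k\le-1$, then $e_k>0$. If $k\ge1$ and $\pi_k(x)\in\partial\Omega$, then $e_k<0$. Both hold because $\sigma_k|H|=O_N(\theta^2)$ on $\partial\Omega$.
- **(S2)** If $\pi_k(x)$ lies on the meniscus, then $e_k<0$ for $\mathbf E^-$ and $e_k>0$ for $\mathbf E^+$. Indeed, (5.3) gives $\sigma_kH/q_k=(1+O_N(\theta))\,d_k/Z_\pm(R_k^\pm)$, and (4.1) applies.
- **(S3)** Let $x$ be near $\partial\Omega$, and let $l$ be as in (5.1) at the point $\pi_0(x)$. Then $\pi_k(x)=\pi_0(x)$ for all $k\le l$, and
$$\sum_{k=-N-1}^le_k(x)=T_lH(\pi_0(x))+p_l+g(x)$$
is negative for $\mathbf E^-$ and positive for $\mathbf E^+$.

To verify the sign in (S3), note that $g\le0$ in $\Omega^-$ and $g\ge0$ outside $\Omega^+$. If $\pi_0(x)$ has $r\le\frac32$, then $T_lH+p_l=\pm\theta^3p_l$ by (5.1). Otherwise $g(x)=\pm1$, while $|T_lH+p_l|\le\frac12$ for $N$ large.

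**Lemma 5.1 (Partial sums).** *There is $c_*>0$ such that the following holds for all small $\delta$ and almost every $x$. Let $i\le j$, and assume that $x$ is within distance $\delta$ of $\partial E_k$ for every $i\le k\le j$.*

1. *For $\mathbf E^-$: if $j$ is the largest index with $x\in E_j$, then $\sum_{k=i}^je_k(x)\le-c_*$.*
2. *For $\mathbf E^+$: if $i$ is the smallest index with $x\notin E_i$, then $\sum_{k=i}^je_k(x)\ge c_*$.*

*Proof.* (1) If $i\ge1$, all the terms are negative by (S1) and (S2).

If $i\le0$, let $l$ be as in (S3). Then $x\in E_l$, so $j\ge l$. Dropping the terms with $k>l$, which are negative, and adding those with $k<i$, which are positive, can only increase the sum. We conclude by (S3).

(2) Suppose first that $x\in\Omega$. Then $i\ge1$. For $i\le k\le j$ we have $x\notin E_k$, so $\pi_k(x)$ lies on the meniscus. All the terms are positive by (S2).

Suppose next that $x\notin\Omega$, so that $i=-N-1$. If $j<0$, we use (S1). If $j\ge0$, let $l$ be as in (S3). The terms with $1\le k\le l$ are negative. For $l<k\le j$, the point $\pi_k(x)$ lies on the meniscus, so these terms are positive. Whether $j\le l$ or $j>l$, the sum is at least the one in (S3). ∎

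### 5.4. Calibration

It remains to show that $\mathbf E^\pm$ are barriers. We use a calibration which shortens quadratically away from the interface, as in [FLS20], together with an isoperimetric argument for small volumes, in the spirit of [MR10]. From now on, constants may depend on $N$.

Let $\mathbf E=\mathbf E^\pm$, and let $\mathrm d_k$ be the signed distance to $\partial E_k\cap D$. Put $X_k=\varphi(|\mathrm d_k|)\nabla \mathrm d_k$, where $\varphi$ is Lipschitz and nonincreasing, equals $1-t^2$ on $[0,\delta]$, and vanishes on $[2\delta,\infty)$. For the empty set $E_{N+1}$ we take $\mathrm d_k=\infty$ and $X_k=0$.

For small $\delta$ these fields are Lipschitz. They are tangent to $\partial D$, because the layers are horizontal near $r=2$. By (2.2),
$$\sigma_k\operatorname{div}X_k+c_k=e_k+O(\delta)\quad\text{in }\{|\mathrm d_k|<\delta\}.$$
Fix $\delta$ so small that these errors add up to less than $c_*/2$.

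Let $\mathbf F\subset\mathbf E^-$, respectively $\mathbf F\supset\mathbf E^+$. Set
$$S_k=E_k\triangle F_k,\qquad S=\bigcup_kS_k,\qquad\Pi=\sum_kP\big(S_k;\{|\mathrm d_k|>\delta/2\}\big).$$
The divergence theorem gives $\int_{E_k}\operatorname{div}X_k=P(E_k;D)$ and
$$\int_{F_k}\operatorname{div}X_k\le P(F_k;D)-\tfrac{\delta^2}4P\big(F_k;\{|\mathrm d_k|>\delta/2\}\big).$$
Therefore, for some $c>0$,
$$\mathcal F(\mathbf F)-\mathcal F(\mathbf E)\ge c\,\Pi+\int_D\sum_k(\mathbf 1_{F_k}-\mathbf 1_{E_k})(\sigma_k\operatorname{div}X_k+c_k).$$

Both families are nested. So for $x\in S$, the set $\{k:x\in S_k\}$ is an interval $[i,j]$ whose endpoint is as in Lemma 5.1. Let $Y=\bigcup_k(S_k\cap\{|\mathrm d_k|\ge\delta\})$. The integrand is at least $c_*/2$ on $S\setminus Y$, and it is bounded on $Y$. Hence
$$\mathcal F(\mathbf F)-\mathcal F(\mathbf E)\ge c\,(\Pi+|S|)-C|Y|.$$

Now apply the Sobolev inequality in $BV(D)$ to $\mathbf 1_{S_k}$ times a cutoff, equal to $1$ on $\{|\mathrm d_k|\ge\delta\}$ and to $0$ on $\{|\mathrm d_k|\le\delta/2\}$. This gives $|Y|^{3/4}\le C(\Pi+|S|)$, and so
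$$|Y|\le C|S|^{1/4}(\Pi+|S|).$$
If $|S|$ is small, we obtain $\mathcal F(\mathbf F)-\mathcal F(\mathbf E)\ge\frac c2|S|$. This completes the proof of Proposition 3.2. ∎

## 6. Conclusion of the argument

Fix $\tau<b_0<b_1<\dots$, with $b_j\uparrow1$. Let $W_0\ge0$ be smooth and even, equal to the quartic on $[-\tau,\tau]$, and positive exactly on $(-b_0,b_0)$.

We construct by induction smooth even functions $W_j\ge W_{j-1}$, positive exactly on $(-b_j,b_j)$, and solutions $u_j$ for $W_j$ with $\max_{\overline B_1}|u_j|<b_j$.

### 6.1. Adding a cascade to the potential

Assume that the first $j-1$ steps are complete. Choose $\tau_j\in[\tau,b_{j-1})$ such that $|u_i|<\tau_j$ on $\overline B_1$ for all $i<j$. Apply Proposition 3.2 with $\sigma_0=\int\sqrt{2W_{j-1}}$ and a large $N\ge j$. Let $b_{j-1}=a_0<\dots<a_{N+1}=b_j$ be equally spaced points, with spacing $\ell$.

On each interval $\pm(a_{k-1},a_k)$, add to $W_{j-1}$ a multiple of a rescaled standard bump, positive exactly on that interval. Choose the multiples so that the resulting even function $V$ satisfies
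$$\int_{a_{k-1}}^{a_k}\sqrt{2V}=\sigma_k.$$
Then $\|V-W_{j-1}\|_{C^j}\le C_j4^{-N}\ell^{-j-2}$, which is less than $2^{-j-1}$ for $N$ large.

Let $G\ge0$ be smooth and even, supported in $\{\tau_j\le|t|\le b_j\}$, with $G(a_k)=p_k$. We will take
$$W_j=V+\varepsilon G,$$
with $\varepsilon$ so small that $\|W_j-W_{j-1}\|_{C^j}\le2^{-j}$. Note that $W_j=W_{j-1}$ on $[-\tau_j,\tau_j]$.

### 6.2. From barriers to local minimizers

Let $\zeta$ be smooth, with $\zeta=0$ on $(-\infty,-\frac12]$ and $\zeta=1$ on $[\frac12,\infty)$. Consider
$$\mathcal G_\varepsilon(u)=\int_D\frac\varepsilon2|\nabla u|^2+\frac{V(u)}\varepsilon+G(u)+g\,\zeta(u).$$

Functions $u\in BV(D;\{\pm a_0,\dots,\pm a_{N+1}\})$ correspond to configurations, through
$$E_k=\{u\ge a_k\}\quad(k\ge0),\qquad E_{-k}=\{u>-a_k\}\quad(k\ge1).$$
By Theorem 2.1 and the coarea formula, $\mathcal G_\varepsilon$ restricted to $\{|u|\le b_j\}$ $\Gamma$-converges to $\mathcal F$.

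Let $u^-\le u^+$ correspond to the barriers, and set
$$\mathfrak d(u)=\int_D(u^--u)_++(u-u^+)_+,\qquad\mathfrak m=\inf\{\mathcal F(u):u^-\le u\le u^+\}.$$
By (2.1) and Definition 3.1, if $\mathfrak d$ is small on a configuration $\mathbf E$, then
$$\mathcal F(\mathbf E)-\mathcal F(\mathbf E\cup\mathbf E^-)\ge\mathcal F(\mathbf E\cap\mathbf E^-)-\mathcal F(\mathbf E^-)\ge c\,|\mathbf E^-\setminus\mathbf E|.$$
Intersecting $\mathbf E\cup\mathbf E^-$ with $\mathbf E^+$ and arguing in the same way, we find $c,\eta>0$ such that
$$\mathcal F(u)\ge\mathfrak m+c\,\mathfrak d(u)\quad\text{whenever }\mathfrak d(u)\le\eta.\tag{6.1}$$

Let $v_\varepsilon$ minimize $\mathcal G_\varepsilon$ over $\{u\in H^1(D):\mathfrak d(u)\le\eta\}$. Truncation at $\pm b_j$ increases neither $\mathcal G_\varepsilon$ nor $\mathfrak d$, so a minimizer exists with $|v_\varepsilon|\le b_j$.

Theorem 2.1(2) gives $\limsup\mathcal G_\varepsilon(v_\varepsilon)\le\mathfrak m$. By Theorem 2.1(1) and (6.1), along a subsequence,
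$$v_\varepsilon\to v_0\ \text{ in }L^1,\qquad u^-\le v_0\le u^+,\qquad\mathcal G_\varepsilon(v_\varepsilon)\to\mathcal F(v_0)=\mathfrak m.\tag{6.2}$$

In particular $\mathfrak d(v_\varepsilon)\to0$, so for small $\varepsilon$ the function $v_\varepsilon$ is an unconstrained $L^1$-local minimizer of $\mathcal G_\varepsilon$. Since $g=0$ in $B_1$, it is a local minimizer there of the energy with potential $V+\varepsilon G$. The strong maximum principle gives $|v_\varepsilon|<b_j$ in $D$, because $\pm b_j$ are solutions and $\zeta'=0$ near these values.

By (6.2) and lower semicontinuity, the energy measures of $v_\varepsilon$ converge to
$$\mu^{(j)}=|D\Psi(v_0)|+G(v_0)\,dx,\qquad\Psi'=\sqrt{2V}.$$
Property (b) shows that $\mu^{(j)}(D)\le2\sigma_0|B_2'|+o(1)$ as $N\to\infty$. On the other hand, $\Omega^-\subset\{v_0>0\}\subset\Omega^+$. Hence $\mu^{(j)}$ gives mass at least $2\sigma_0|B|$ to $B\times(-2\max h_+,2\max h_+)$, for every open $B\subset B_2'$.

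So, taking first $N$ large and then $\varepsilon$ small, the energy measure of $v_\varepsilon$ is within $1/j$ of $2\sigma_0\mathcal H^3\llcorner\{s=0\}$ in the bounded Lipschitz distance on $D$.

### 6.3. The level sets bend

By (a), the set
$$U=\{\theta<r<2\theta,\ |s|<1.1A\theta^2\}$$
is compactly contained in $\Omega^-$. From (6.2) and Young's inequality, $\int_D|\nabla\Psi(v_\varepsilon)|\to|D\Psi(v_0)|(D)$. In other words,
$$\int\sqrt{2V(t)}\,P(\{v_\varepsilon>t\};D)\,dt\to\int\sqrt{2V(t)}\,P(\{v_0>t\};D)\,dt.$$
For $|t|<0.9$, the set $\{v_0>t\}$ has no perimeter in $\overline U$. Fatou's lemma and lower semicontinuity in $D\setminus\overline U$ then give
$$\int_{-0.9}^{0.9}P(\{v_\varepsilon>t\};U)\,dt\to0.$$
By Sard's theorem, there are regular values $t_\varepsilon\in(-0.9,0.9)$ of $v_\varepsilon|_{B_1}$ such that $\Sigma=\{v_\varepsilon=t_\varepsilon\}\cap B_1$ satisfies
$$\mathcal H^3(\Sigma\cap U)\to0.\tag{6.3}$$

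By (a) again, the cylinder $\{r<\theta/10,\ |s|<1.05A\theta^2\}$ contains an open set where $v_0>0.9$ and an open set where $v_0<-0.9$. For small $\varepsilon$ it therefore contains a point $x\in\Sigma$. We claim that there is $x'\in\Sigma$ with
$$\operatorname{dist}_\Sigma(x,x')\le3\theta,\qquad|\nu(x)-\nu(x')|\ge A\theta/100.\tag{6.4}$$

Suppose not. Then $\Sigma$ contains a graph with slope at most $A\theta/50$ over the disc of radius $2\theta$ about $x$ in $T_x\Sigma$. Choose a horizontal unit vector $w\in T_x\Sigma$, and consider the part of the graph over the disc of radius $A\theta^2/200$ about $x+\frac32\theta w$. On this part $\theta<r<2\theta$ and
$$|s|\le(1.05+0.005+0.04)A\theta^2.$$
It thus lies in $U$, and its area is at least $c(A\theta^2)^3$. This contradicts (6.3) for small $\varepsilon$.

We now fix $\varepsilon_j=\varepsilon$, smaller than $1/j$ and than the previous $\varepsilon_i$, so that all the above holds. Set $u_j=v_{\varepsilon_j}$, $t_j=t_{\varepsilon_j}$, $x_j=x$ and $x_j'=x'$. This completes the inductive step.

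### 6.4. Proof of Theorem 1.2

The $W_j$ converge in $C^\infty(\mathbb R)$. Let $W$ be their limit plus $e^{-1/(t^2-1)}\mathbf 1_{\{|t|>1\}}$. Then $W$ is a double-well potential, equal to the quartic on $[-\tau,\tau]$.

We have $W\ge W_j$ everywhere, with equality on a neighborhood of $u_j(\overline B_1)$. Hence $u_j$ is a solution and a local minimizer for $W$, which is (1). Statement (2) follows from Section 6.2, since $\int\sqrt{2W_{j-1}}\to\sigma$.

Finally, $A=\theta^{-\alpha}$ for the universal constant $\alpha=\log_2(1/\lambda)/(2M)$. Take $\beta=1-\alpha/2$. By (6.4), the quotient in (3) is at least
$$\frac{A\theta^{1-\beta}}{300}=\frac{\theta^{-\alpha/2}}{300}\to\infty.$$
Also by (6.4), $|\mathrm{II}_{\Sigma_j}|\ge A/300$ somewhere on a shortest path in $\Sigma_j$ from $x_j$ to $x_j'$. ∎

## 7. Multiplicity two on the sphere – Proof of Theorem 1.5

Let $s\in(-\frac\pi2,\frac\pi2)$ be the latitude, and put $J=\cos^{n-1}s$ and $\gamma=\frac{2m}{m-2}>2$. Constants depend only on $n$ and $m$. We look for an even solution of
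$$\varepsilon^2\big(u''-(n-1)\tan s\;u'\big)=W'(u),\qquad u(0)=t\in(0,1),\quad u'(0)=0.$$
The quantity $\xi=W(u)-\frac{\varepsilon^2}2u'^2$ satisfies
$$\xi'=-(n-1)\,\varepsilon^2\tan s\;u'^2.\tag{7.1}$$

**Step 1. Existence.** Let $\mathcal T$ be the set of $t$ for which $u'$ vanishes somewhere in $(0,\frac\pi2)$. At the first such zero, $u''\ge0$, and $W'(u)\ne0$ by uniqueness. So $u\in(-1,0)$ there and the zero is simple. In particular $\mathcal T$ is open.

Each fixed $t$ belongs to $\mathcal T$ for small $\varepsilon$, because $u(\varepsilon\,\cdot)$ converges to a nonconstant periodic solution.

For fixed $\varepsilon$ and $t$ close to $1$, we have $u>\frac12$ on $[0,\frac\pi4]$. If such a $t$ were in $\mathcal T$, then $\xi>0$ at the first zero of $u'$. Integrating (7.1) over the interval where $0<u<\frac12$ would give $W(t)\ge c\varepsilon$, which is false for $t$ close to $1$.

Hence $t_\varepsilon=\sup\mathcal T$ satisfies $t_\varepsilon<1$, $t_\varepsilon\notin\mathcal T$, and $t_\varepsilon\to1$ as $\varepsilon\downarrow0$. The corresponding solution $u$ is strictly decreasing for $s>0$. It cannot reach $-1$ before $s=\frac\pi2$: nearby solutions would then cross $-1$ too, and would not correspond to points of $\mathcal T$.

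Thus $u$ is a bounded solution away from the poles, and it extends smoothly to $\mathbb S^n$. Since $\int_{\mathbb S^n}W'(u)=0$, it has a unique zero $h\in(0,\frac\pi2)$. Moreover $h/\varepsilon\to\infty$, because $t_\varepsilon\to1$.

**Step 2. Position of the layers.** At the pole $\xi=W(u)\ge0$. By (7.1),
$$0\le\xi\le\xi_0:=W(t_\varepsilon)\to0.$$
In particular $u(\frac\pi2)\to-1$.

Fix $a\in(\frac12,1)$ such that $W''(t)\ge0$ for $|t|\ge a$. Where $|u|\le a$ we have $c\le\varepsilon|u'|\le C$. So $\{s>0:|u|\le a\}$ is an interval of length at most $C\varepsilon$ containing $h$. Applying (2.3) to $1-|u|$ outside this interval, we get for $s\ge0$
$$1-|u|\le C\Big(\frac\varepsilon{|s-h|}\Big)^{\frac2{m-2}},\qquad\frac{\varepsilon^2}2u'^2\le W(u)\le C\min\Big\{1,\Big(\frac\varepsilon{|s-h|}\Big)^\gamma\Big\}.\tag{7.2}$$

Integrating (7.1) where $-a<u<0$ gives $\xi_0\ge c\varepsilon h$, while (7.2) gives $\xi_0\le C(\varepsilon/h)^\gamma$. Therefore $h\to0$. Integrating (7.1) over $(0,\frac\pi4)$ and using (7.2),
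$$\xi_0\le C\varepsilon^\gamma+C\int_0^{\pi/4}s\,\min\Big\{1,\Big(\frac\varepsilon{|s-h|}\Big)^\gamma\Big\}\,ds\le C\varepsilon h.\tag{7.3}$$

The energy density equals $\varepsilon u'^2+\xi/\varepsilon$. Splitting at $s=2h$ and using (7.2) and (7.3),
$$\int_0^{\pi/2}\frac\xi\varepsilon\,ds\le Ch^2+C(\varepsilon/h)^{\gamma-1}\to0.$$
Also,
$$\int_0^{\pi/2}\varepsilon u'^2\,ds=\int_0^{\pi/2}\sqrt{2(W(u)-\xi)}\,|u'|\,ds\to\sigma,$$
and this integral concentrates at $s=0$ by (7.2). Since $u$ is even, the energy measures converge to $2\sigma\mathcal H^{n-1}$ on the equator.

**Step 3. A uniform lower bound for the second variation.** For $v\in C_c^1([0,\frac\pi2))$, with no condition at $0$, let
$$Q(v)=\int_0^{\pi/2}\Big(v'^2+\Big[\frac{W''(u)}{\varepsilon^2}+\frac{n-1}{\cos^2s}\Big]v^2\Big)J\,ds.$$
We claim that
$$Q(v)\ge-C\int_0^{\pi/2}v^2J\,ds.\tag{7.4}$$

Differentiating the equation shows that $\omega=-u'>0$ solves the Euler–Lagrange equation of $Q$. Put $\omega_1=\omega'(0)=|W'(t_\varepsilon)|/\varepsilon^2$. By (7.2) and (7.3),
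$$\omega_1^2\le C\varepsilon^{-4}\xi_0(1-t_\varepsilon)^{m-2}\le\frac C{\varepsilon h}.\tag{7.5}$$
Where $u\ge a$ we have $(J\omega')'\ge0$. Where $0\le u\le a$ we have $\omega\ge c/\varepsilon\ge\omega_1h$. Hence $\omega(s)\ge\omega_1s$ on $(0,h)$.

Let $K=2\omega_1^2h$, and define
$$\phi(s)=\omega(s)\Big(1+K\int_s^h\frac{dz}{J\omega^2}\Big)\ \text{ on }(0,h],\qquad\phi=\omega\ \text{ on }[h,\tfrac\pi2).$$
On each of the two intervals, $\phi$ is a positive solution of the same equation. It extends smoothly to $0$, with $\phi(0)=K/\omega_1$. We have
$$\int_s^h\frac{dz}{J\omega^2}\le\frac1{\omega_1^2}\Big(\frac1s-\frac1h+Ch\Big),$$
and $\omega(s)=\omega_1s+O(s^3)$ as $s\to0$. Therefore
$$\phi'(0)\le\omega_1-\frac K{\omega_1}\Big(\frac1h-Ch\Big)\le0.$$
At $s=h$, the function $J\phi'$ jumps upward by $K/\omega(h)$. Picone's identity on the two intervals, together with (7.5) and $\omega(h)\ge c/\varepsilon$, gives
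$$Q(v)\ge-K\,\frac{v(h)^2}{\omega(h)^2}\ge-C\varepsilon\,v(h)^2.$$
Finally, since $|W''|\le C$,
$$\varepsilon v(h)^2\le C\int_{h-\varepsilon}^h(v^2+\varepsilon^2v'^2)\,ds\le C\int_0^{\pi/2}v^2J\,ds+C\varepsilon^2Q(v).$$
Combining the last two displays proves (7.4).

**Step 4. The index.** Decompose the second variation into spherical harmonics on $\mathbb S^{n-1}$. Up to the factor $\varepsilon$, a harmonic with eigenvalue $\Lambda$ contributes on each hemisphere the form
$$Q(v)+(\Lambda-n+1)\int_0^{\pi/2}\frac{v^2}{\cos^2s}\,J\,ds.$$
By (7.4), this is nonnegative once $\Lambda\ge C$. So only a bounded number of harmonics can contribute to the index.

For each of these, the potential $W''(u)/\varepsilon^2+\Lambda/\cos^2s$ is nonnegative outside two intervals of length at most $C\varepsilon$, and it is at least $-C/\varepsilon^2$ inside them. Require $v$ to vanish at a bounded number of points of these intervals, spaced at most $c\varepsilon$ apart. By Poincaré's inequality, the form is then nonnegative. Each harmonic therefore contributes a bounded number of negative directions, and the Morse index is at most $C(n,m)$. ∎

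## References

- [Bal90] S. Baldo, *Minimal interface criterion for phase transitions in mixtures of Cahn–Hilliard fluids*, Ann. Inst. H. Poincaré Anal. Non Linéaire 7 (1990).
- [BW20] C. Bellettini, N. Wickramasekera, *The inhomogeneous Allen–Cahn equation and the existence of prescribed-mean-curvature hypersurfaces*, arXiv:2010.05847.
- [CC04] X. Cabré, A. Capella, *On the stability of radial solutions of semilinear elliptic equations in all of $\mathbb R^n$*, C. R. Math. Acad. Sci. Paris 338 (2004).
- [C+26] H. Chan, X. Fernández-Real, A. Figalli, E. Florit-Simon, J. Serra, *Stable solutions of the Allen–Cahn equation in dimension three are one-dimensional*, arXiv:2609.30194.
- [CM20] O. Chodosh, C. Mantoulidis, *Minimal surfaces and the Allen–Cahn equation on 3-manifolds: index, multiplicity, and curvature estimates*, Ann. of Math. 191 (2020).
- [Dan10] E. N. Dancer, *Finite Morse index and linearized stable solutions on bounded and unbounded domains*, Proceedings of the ICM (2010).
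- [dPKWY10] M. del Pino, M. Kowalczyk, J. Wei, J. Yang, *Interface foliation near minimal submanifolds in Riemannian manifolds with positive Ricci curvature*, Geom. Funct. Anal. 20 (2010).
- [DFV18] S. Dipierro, A. Farina, E. Valdinoci, *Density estimates for degenerate double-well potentials*, SIAM J. Math. Anal. 50 (2018).
- [FLS20] J. Fischer, T. Laux, T. Simon, *Convergence rates of the Allen–Cahn equation to mean curvature flow: a short proof based on relative entropies*, SIAM J. Math. Anal. 52 (2020).
- [FS25] E. Florit-Simon, J. Serra, *On stable solutions to the Allen–Cahn equation with bounded energy density in $\mathbb R^4$*, arXiv:2509.02739.
- [Kel57] J. B. Keller, *On solutions of $\Delta u=f(u)$*, Comm. Pure Appl. Math. 10 (1957).
- [KS89] R. V. Kohn, P. Sternberg, *Local minimisers and singular perturbations*, Proc. Roy. Soc. Edinburgh Sect. A 111 (1989).
- [L+26a] Y. Liu, T. Luo, K. Wang, J. Wei, Y. Wei, K. Wu, *Stable De Giorgi conjecture of the Allen–Cahn equation in $\mathbb R^3$*, arXiv:2609.21680.
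- [L+26b] Y. Liu, T. Luo, K. Wang, J. Wei, Y. Wei, K. Wu, *Sheeting property and rigidity for stable solutions to the Allen–Cahn equation*, arXiv:2610.08499.
- [Mag12] F. Maggi, *Sets of Finite Perimeter and Geometric Variational Problems*, Cambridge University Press, 2012.
- [Mod87] L. Modica, *The gradient theory of phase transitions and the minimal interface criterion*, Arch. Rational Mech. Anal. 98 (1987).
- [MM77] L. Modica, S. Mortola, *Un esempio di $\Gamma^-$-convergenza*, Boll. Un. Mat. Ital. B 14 (1977).
- [MR10] F. Morgan, A. Ros, *Stable constant-mean-curvature hypersurfaces are area minimizing in small $L^1$ neighborhoods*, Interfaces Free Bound. 12 (2010).
- [OAI26] OpenAI, *A positive resolution of De Giorgi's conjecture in dimension eight*, preprint, 2026.
- [Oss57] R. Osserman, *On the inequality $\Delta u\ge f(u)$*, Pacific J. Math. 7 (1957).
- [SZ25] O. Savin, C. Zhang, *Density estimates for Ginzburg–Landau energies with degenerate double-well potentials*, arXiv:2506.17000.
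- [Vil07] S. Villegas, *Asymptotic behavior of stable radial solutions of semilinear elliptic equations in $\mathbb R^N$*, J. Math. Pures Appl. 88 (2007).
- [WW19] K. Wang, J. Wei, *Second order estimate on transition layers*, Adv. Math. 358 (2019).
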